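# A short proof of the Marčenko–Pastur law for time-variation adjusted BEKK returns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding and Zheng proved that, in a high-dimensional Gaussian scalar BEKK model, their time-variation adjusted sample covariance matrix has the same limiting spectrum as in the i.i.d. case. We prove this with one decomposition and two trace estimates. The proof shows more: the adjusted returns are close, in normalized Frobenius norm, to the constant-volatility returns built from the same innovations. This comparison needs neither normality, nor a rate for the parameter estimates, nor any limit theorem for random matrices.

## 1. The theorem and its known proof

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm and $\|\cdot\|_F$ for the Frobenius norm. Matrix inequalities are in the positive semidefinite order, and matrix square roots are positive semidefinite. The empirical spectral distribution of $S$ is $F^S$, and $L$ is the Lévy distance. Limits are taken as $p\to\infty$. The quantities $n,a,b,M,\bar\Sigma$ below may depend on $p$.

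The scalar BEKK model [EK] for returns $R_t\in\mathbb R^p$ is

$$
R_t=\Sigma_t^{1/2}z_t,\qquad \Sigma_{t+1}=(1-a-b)\bar\Sigma+aR_tR_t^T+b\Sigma_t,\qquad t\in\mathbb Z. \tag{1}
$$

Let $\mathcal F_t=\sigma(z_s:s\le t)$. As in [DZ], we work with the stationary solution. We use only that $\Sigma_t\ge0$ is $\mathcal F_{t-1}$-measurable and that $E\Sigma_t=\bar\Sigma$. Throughout, there are constants $C,\delta>0$ such that

$$
\|\bar\Sigma\|\le C,\qquad a\ge\delta,\qquad b\ge\delta,\qquad a+b\le1-\delta. \tag{2}
$$

Given a number of lags $M$ and estimates $\hat a,\hat b\ge0$ with $\hat a+\hat b<1$, Ding and Zheng define

$$
P_t=\hat cI+\sum_{j=1}^M\hat w_jR_{t-j}R_{t-j}^T,\qquad
\hat w_j=\hat a\hat b^{\,j-1},\qquad
\hat c=\frac{1-\hat a-\hat b+\hat a\hat b^M}{1-\hat b}.
$$

The adjusted returns are $\tilde R_t=P_t^{-1/2}R_t$, and the constant-volatility returns are $R_t^0=\bar\Sigma^{1/2}z_t$. Their sample covariance matrices are

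$$
\tilde S=\frac1n\sum_{t=1}^n\tilde R_t\tilde R_t^T,\qquad S^0=\frac1n\sum_{t=1}^nR_t^0(R_t^0)^T.
$$

The estimates in [DZ] come from the GARCH(1,1) quasi-maximum likelihood estimator (QMLE), fitted to one randomly chosen coordinate. As is implicit there, the parameter set of this fit is assumed to contain the true parameter. The definition is recalled in the Appendix.

The main theorem of [DZ] is the following.

**Theorem A** ([DZ, Theorem 3]). *Assume (1) and (2). Let the $z_t$ be i.i.d. $N(0,I)$, let $p/n\to y>0$, and let $F^{\bar\Sigma}$ converge weakly to a law $H$ that is not the point mass at $0$. Let $(\hat a,\hat b)$ be the QMLE, and let $M\to\infty$ with $M=o(\sqrt p)$. Then $L(F^{\tilde S},F^{S^0})\to0$ in probability.*

The only earlier proof I know is that of Ding and Zheng. Numbering and comparisons refer to their arXiv version; I have not seen the full text of the journal version. Their proof has three steps.

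1. They replace $(\hat a,\hat b)$ by $(a,b)$ at all $M$ lags. This uses $\sqrt n$-consistency of the QMLE, quoted from [FZ], and the condition $M=o(\sqrt p)$.
2. They rotate each $z_t$ by an $\mathcal F_{t-1}$-measurable orthogonal matrix. By normality the rotated innovations are again i.i.d., and the Marčenko–Pastur theorem is applied to both samples.
3. They construct the rotation from nested matrix square roots and inverses, and estimate the resulting traces through a spectral decomposition of the adjustment matrix. As written, this construction needs $\bar\Sigma$ to be invertible.

## 2. What is new

We show that no rotation is needed: $\tilde R_t$ can be compared directly with $R_t^0$. For vectors $x_1,\dots,x_n\in\mathbb R^p$, define the norm

$$
\|x\|_n=\Big(\frac1{np}\sum_{t=1}^n|x_t|^2\Big)^{1/2}.
$$

**Theorem B.** *Assume (1) and (2), and suppose that*

* *$E[z_tz_t^T\mid\mathcal F_{t-1}]=I$ for all $t$;*
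* *$\hat a-a\to0$ and $\hat b-b\to0$ in probability;*
* *$M\to\infty$ and $M=o(p)$.*

*Then $\|\tilde R-R^0\|_n\to0$ and $L(F^{\tilde S},F^{S^0})\to0$ in probability.*

The estimates may depend on the whole sample, and $\bar\Sigma$ may be singular. Nothing is assumed about $p/n$ or about convergence of $F^{\bar\Sigma}$.

Theorem A follows from Theorem B and consistency of the univariate QMLE. Consistency is less than what [DZ] quote from [FZ]. However, [FZ] treats a fixed true parameter, while Theorem A lets it vary with $p$. The Appendix therefore checks that the standard consistency argument covers this case.

From [DZ] we keep the expansion (4), the use of inequality (3), and the observation that $P_t-\hat cI$ has small rank. The bound $\operatorname{tr}(BA)\ge\operatorname{tr}(B^2)$ used below also appears in their proof of their Theorem 1. It is the easy case of the Powers–Størmer inequality [PS]. The new step is to split $R_t$ along the span of the last $M$ returns before comparing square roots.

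The proof of Theorem B quotes two textbook facts.

* If $0\le X\le Y$, then $X^{1/2}\le Y^{1/2}$. If also $X>0$, then $Y^{-1}\le X^{-1}$ [Bh, Section V.1].
* For $p\times n$ matrices $X$ and $Y$ [BS, Corollary A.42],

$$
L^4(F^{XX^T},F^{YY^T})\le\frac2{p^2}\big(\|X\|_F^2+\|Y\|_F^2\big)\|X-Y\|_F^2. \tag{3}
$$

## 3. Proof of Theorem B

### The decomposition

Iterating (1) $m$ times leaves the remainder $b^m\Sigma_{t-m}\ge0$, whose mean tends to zero. Hence

$$
\Sigma_t=c\bar\Sigma+\sum_{j\ge1}w_jR_{t-j}R_{t-j}^T,\qquad w_j=ab^{j-1},\qquad c=\frac{1-a-b}{1-b}\in[\delta,1]. \tag{4}
$$

Since the estimates are consistent, $b\le1-\delta$ and $M\to\infty$, we have $\hat c/c\to1$ in probability.

Let $\Pi_t$ be the orthogonal projection onto the span of $R_{t-1},\dots,R_{t-M}$. On the orthogonal complement of this span, $P_t$ is multiplication by $\hat c$. Therefore

$$
\tilde R_t-R_t^0=\hat c^{-1/2}U_t+V_t+\big(\sqrt{c/\hat c}-1\big)R_t^0, \tag{5}
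$$

where

$$
U_t=(I-\Pi_t)R_t-\sqrt c\,R_t^0,\qquad V_t=P_t^{-1/2}\Pi_tR_t.
$$

We show that $\|U\|_n$ and $\|V\|_n$ tend to zero in probability.

The only property of the innovations that we need is

$$
E|Dz_t|^2=E\|D\|_F^2\qquad\text{for every $\mathcal F_{t-1}$-measurable matrix }D. \tag{6}
$$

In particular, $E|R_t|^2=E|R_t^0|^2=\operatorname{tr}\bar\Sigma\le Cp$.

For a given $t$, abbreviate

$$
\Pi=\Pi_t,\qquad A=\Sigma_t^{1/2},\qquad B=(c\bar\Sigma)^{1/2},\qquad T_m=\sum_{j>m}w_j|R_{t-j}|^2.
$$

Since $\operatorname{rank}\Pi\le M$ and $\sum_{j>m}w_j\le b^m$, we have

$$
\|\Pi B\|_F^2\le cCM,\qquad E\|A\|_F^2\le Cp,\qquad ET_m\le Cp(1-\delta)^m. \tag{7}
$$

Also, (4) gives, for every $p\times p$ matrix $D$,

$$
\|DA\|_F^2=\|DB\|_F^2+\sum_{j\ge1}w_j|DR_{t-j}|^2. \tag{8}
$$

### First estimate: off the span

We have $U_t=\big((I-\Pi)A-B\big)z_t$, and

$$
\|(I-\Pi)A-B\|_F^2=\|(I-\Pi)A\|_F^2+\|B\|_F^2-2\operatorname{tr}(BA)+2\operatorname{tr}(B\Pi A).
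$$

The matrix $I-\Pi$ annihilates the last $M$ returns, so (8) gives $\|(I-\Pi)A\|_F^2\le\|B\|_F^2+T_M$. By (4), $A^2\ge B^2$. Thus $A\ge B\ge0$, and so $\operatorname{tr}(BA)\ge\|B\|_F^2$. The terms $\|B\|_F^2$ cancel, and the Cauchy–Schwarz inequality leaves

$$
\|(I-\Pi)A-B\|_F^2\le T_M+2\|\Pi B\|_F\|A\|_F.
$$

Take expectations, use (6) and (7), and average over $t$:

$$
E\|U\|_n^2\le C(1-\delta)^M+2C\sqrt{M/p}\longrightarrow0.
$$

### Second estimate: on the span

Because $\hat a$ and $\hat b$ may use the whole sample, $P_t$ need not be $\mathcal F_{t-1}$-measurable. We bound it below by a matrix that is. Fix an integer $k\ge1$, take $p$ so large that $M\ge k$, and put

$$
Q_t=cI+\sum_{j=1}^kw_jR_{t-j}R_{t-j}^T.
$$

The numbers $c,w_1,\dots,w_k$ are at least $\delta^k$. By consistency, the event

$$
G=\{\hat c\ge c/2\ \text{ and }\ \hat w_j\ge w_j/2\text{ for }j=1,\dots,k\}
$$

therefore has probability tending to one. On $G$ we have $P_t\ge Q_t/2$ for all $t$, and hence

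$$
|V_t|^2\le2\,|Q_t^{-1/2}\Pi Az_t|^2.
$$

Apply (8) with $D=Q_t^{-1/2}\Pi$. Each summand with $j\le k$ is at most $1$, because $\Pi R_{t-j}=R_{t-j}$ and $w_jR_{t-j}R_{t-j}^T\le Q_t$. For all other terms use $Q_t\ge cI$. With (7), this gives

$$
\|Q_t^{-1/2}\Pi A\|_F^2\le CM+k+T_k/\delta.
$$

By (6), (7) and Markov's inequality, for every $\eta>0$,

$$
\Pr\big(\|V\|_n^2>\eta\big)\le1-\Pr(G)+\frac2\eta\Big(\frac{CM+k}{p}+\frac C\delta(1-\delta)^k\Big).
$$

Letting $p\to\infty$ and then $k\to\infty$ shows that $\|V\|_n\to0$ in probability.

### Conclusion

Since $E\|R^0\|_n^2\le C$, $c\ge\delta$ and $\hat c/c\to1$ in probability, (5) and the two estimates give $\|\tilde R-R^0\|_n=o_P(1)$. In particular $\|\tilde R\|_n=O_P(1)$. Now (3) yields

$$
L^4(F^{\tilde S},F^{S^0})\le2\big(\|\tilde R\|_n^2+\|R^0\|_n^2\big)\|\tilde R-R^0\|_n^2=o_P(1).\qquad\blacksquare
$$

## 4. Consequences

**Proof of Theorem A.** Independent $N(0,I)$ innovations satisfy the first hypothesis of Theorem B. The QMLE satisfies the second, by Lemma C in the Appendix. The conditions on $M$ imply the third. $\blacksquare$

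**The limit law without normality.** Let the entries of the $z_t$ be i.i.d. from any fixed law with mean $0$ and variance $1$. Let $p/n\to y>0$ and $F^{\bar\Sigma}\to H$ weakly. By [MP, Si], $F^{S^0}$ converges weakly in probability to the Marčenko–Pastur law, whose Stieltjes transform satisfies

$$
m(\zeta)=\int\frac{dH(x)}{x\big(1-y-y\zeta m(\zeta)\big)-\zeta},\qquad\operatorname{Im}\zeta>0.
$$

By Theorem B, $F^{\tilde S}$ has the same limit for any consistent $(\hat a,\hat b)$ and any $M\to\infty$ with $M=o(p)$. Consistency is a hypothesis here. We verify it for the QMLE only in the Gaussian setting of [DZ].

**The eigenvector statistics used for shrinkage.** Write

$$
\tilde R_t\tilde R_t^T-R_t^0(R_t^0)^T=(\tilde R_t-R_t^0)\tilde R_t^T+R_t^0(\tilde R_t-R_t^0)^T.
$$

The resolvent identity and the Cauchy–Schwarz inequality then give, for any $p\times p$ matrix $W$ and $\operatorname{Im}\zeta>0$,

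$$
\frac1p\Big|\operatorname{tr}\Big[\big((\tilde S-\zeta I)^{-1}-(S^0-\zeta I)^{-1}\big)W\Big]\Big|
\le\frac{\|W\|}{(\operatorname{Im}\zeta)^2}\big(\|\tilde R\|_n+\|R^0\|_n\big)\|\tilde R-R^0\|_n.
$$

Take $W=g(\bar\Sigma)$ with $g$ bounded. By Theorem B the right side is $o_P(1)$. So $p^{-1}\operatorname{tr}[(\tilde S-\zeta I)^{-1}g(\bar\Sigma)]$ has the same limit as its i.i.d. counterpart, which was computed in [LP]. This recovers [DZ, Theorem 4].

## Appendix. Consistency of the QMLE when the parameter varies with $p$

Choose a coordinate $i$ independently of the data, and put $r_t=(R_t)_i$. For constants $\kappa\in(0,1)$ and $K$, let

$$
\Theta=\{\theta=(\alpha,\beta,s):\ \alpha,\beta\ge0,\ \ \alpha+\beta\le1-\kappa,\ \ \kappa\le s\le K\}.
$$

Put $\omega(\theta)=(1-\alpha-\beta)s$, so that $\omega(\theta)\ge\kappa^2$. The QMLE $\hat\theta=(\hat a,\hat b,\hat s)$ minimizes over $\Theta$ the criterion

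$$
\Lambda_n(\theta)=\frac1n\sum_{t=1}^n\Big(\frac{r_t^2}{h_t}+\log h_t\Big),\qquad h_{t+1}=\omega(\theta)+\alpha r_t^2+\beta h_t.
$$

(The "argmax" in [DZ] is a misprint for "argmin".) We start at $h_1=s$. The same proof works for any starting value that is bounded away from zero and is $O_P(1)$, uniformly in $\theta$.

The true parameter is $\theta_p=(a,b,\bar\Sigma_{ii})$. We assume that $\theta_p\in\Theta$ with probability tending to one. The appeal to [FZ] in [DZ] requires this too. Without some such condition, the selected series could be identically zero.

**Lemma C.** *Under (1) and (2), if the $z_t$ are i.i.d. $N(0,I)$ and $n\to\infty$, then $\hat\theta-\theta_p\to0$ in probability.*

The proof is the usual one (see [FZ, SM]), with the true parameter treated as a second variable. It uses the uniform ergodic theorem [SM, Theorem 2.7]:

> If $(\ell_t)$ is a stationary ergodic sequence of random continuous functions on a compact subset of $\mathbb R^d$, and $E\sup|\ell_0|<\infty$, then almost surely $n^{-1}\sum_{t=1}^n\ell_t$ converges uniformly to the continuous function $E\ell_0$.

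*Proof.* Condition on $i$. All bounds below are uniform over the $i$ for which $\theta_p\in\Theta$. Given $\mathcal F_{t-1}$, the variable $\varepsilon_t=r_t/\sqrt{(\Sigma_t)_{ii}}$ is $N(0,1)$. So the $\varepsilon_t$ are i.i.d. $N(0,1)$, whatever $p$ and $i$ are.

*Uniform convergence.* For $\theta=(\alpha,\beta,s)$ and $\tau=(\alpha',\beta',s')$ in $\Theta$, define

$$
v_t(\tau)=\omega(\tau)\sum_{m\ge0}\prod_{j=1}^m(\alpha'\varepsilon_{t-j}^2+\beta'),\qquad
u_t(\theta,\tau)=\sum_{j\ge1}\beta^{j-1}\big(\omega(\theta)+\alpha\,v_{t-j}(\tau)\,\varepsilon_{t-j}^2\big).
$$

Rounding $\alpha'$ and $\beta'$ up to multiples of $\kappa/3$ produces finitely many pairs, each with sum at most $1-\kappa/3$. The supremum over $\tau$ of the $m$th product therefore has mean $O((1-\kappa/3)^m)$. It follows that both series converge uniformly almost surely, to continuous functions with integrable suprema.

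Iterating the $(i,i)$ entry of (1) gives $(\Sigma_t)_{ii}=v_t(\theta_p)$. Iterating $v_{t+1}=\omega(\tau)+\alpha'v_t\varepsilon_t^2+\beta'v_t$ gives $u_t(\tau,\tau)=v_t(\tau)$.

Since $u_t\ge\kappa^2$, the uniform ergodic theorem applies on $\Theta^2$ to

$$
\ell_t(\theta,\tau)=\frac{v_t(\tau)\varepsilon_t^2}{u_t(\theta,\tau)}+\log u_t(\theta,\tau).
$$

The law of this sequence does not depend on $p$. Put $\ell=E\ell_0$.

The sequences $h_t$ and $u_t(\theta,\theta_p)$ satisfy the same recursion, so their difference is $\beta^{t-1}(h_1-u_1)$. On $[\kappa^2,\infty)$, the map $x\mapsto r_t^2/x+\log x$ has Lipschitz constant at most $\kappa^{-4}r_t^2+\kappa^{-2}$, and $Er_t^2\le K$. Replacing $h_t$ by $u_t(\theta,\theta_p)$ thus changes $\Lambda_n$ by $O_P(1/n)$, uniformly in $\theta$. Consequently

$$
\sup_{\theta\in\Theta}|\Lambda_n(\theta)-\ell(\theta,\theta_p)|=o_P(1). \tag{9}
$$

*Identification.* Let $\alpha'\ge\delta$, and put $x=v_0(\tau)/u_0(\theta,\tau)$. Since $\varepsilon_0$ is independent of $(u_0,v_0)$,

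$$
\Delta(\theta,\tau):=\ell(\theta,\tau)-\ell(\tau,\tau)=E[x-1-\log x]\ge0.
$$

If $\Delta(\theta,\tau)=0$, then by stationarity $u_t=v_t$ almost surely for all $t$. Subtracting their recursions gives

$$
(\alpha-\alpha')\varepsilon_t^2+\beta-\beta'=\frac{\omega(\tau)-\omega(\theta)}{v_t(\tau)}.
$$

The two sides are independent, so both are constant. Neither $\varepsilon_t^2$ nor $v_t$ is constant, the latter because $v_t\ge\delta\kappa^2\varepsilon_{t-1}^2$. Hence $\alpha=\alpha'$ and $\omega(\theta)=\omega(\tau)$. It follows that $\beta=\beta'$ and then $\theta=\tau$.

For each $\eta>0$, the continuous function $\Delta$ is therefore bounded away from zero on the compact set

$$
\{(\theta,\tau)\in\Theta^2:\ \alpha'\ge\delta,\ |\theta-\tau|\ge\eta\}.
$$

But $\Lambda_n(\hat\theta)\le\Lambda_n(\theta_p)$ and (9) give $\Delta(\hat\theta,\theta_p)=o_P(1)$. Thus $\Pr(|\hat\theta-\theta_p|\ge\eta)\to0$. $\blacksquare$
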